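# A short proof of the Vellis–Wu theorems on sets of constant distance from a Jordan curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vellis and Wu gave sharp flatness conditions on a planar Jordan curve under which all nearby level sets of its signed distance function are Jordan curves, or uniform quasicircles. They also determined when these level sets are uniform chord-arc curves. We give short, elementary proofs of all three theorems, including the endpoint case, with explicit constants. The first two rest on one lemma, which finds a direction in which the distance function increases.

## 1. Introduction

We identify $\mathbb R^2$ with $\mathbb C$. The *sides* of a Jordan curve $J$ are the two components of its complement. For $p,q\in J$, let $J(p,q)$ be the subarc from $p$ to $q$ of smaller diameter (either one in case of a tie), with $J(p,p)=\{p\}$. The curve $J$ is *$C$-chord-arc* if it is rectifiable and any $p,q\in J$ are joined by a subarc of length at most $C|p-q|$.

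Throughout, $\Gamma$ is a Jordan curve of diameter $D$, and $d(x)=\operatorname{dist}(x,\Gamma)$. The signed distance $f$ equals $d$ inside $\Gamma$ and $-d$ elsewhere. It is $1$-Lipschitz. Its level sets are
$$\gamma_\varepsilon=\{f=\varepsilon\}.$$
Write $l_{p,q}$ for the line through $p$ and $q$. The curve $\Gamma$ is *$(\zeta,r_0)$-chordal* if
$$\operatorname{dist}(z,l_{p,q})\le \zeta|p-q| \tag{1}$$
whenever $p,q\in\Gamma$, $0<|p-q|\le r_0$ and $z\in\Gamma(p,q)$. Let $\zeta_\Gamma$ be the infimum of those $\zeta$ for which this holds with some $r_0>0$.

The curve $\Gamma$ has the *level quasicircle property* (LQC) if, for some $K$, the set $\gamma_\varepsilon$ is a $K$-quasicircle for all sufficiently small $|\varepsilon|>0$. The *level chord-arc property* (LCA) is defined in the same way with $C$-chord-arc curves.

In the next two theorems, $\delta=\min(r_0,D)/600$.

**Theorem A.** *If $\Gamma$ is $(1/2,r_0)$-chordal, then $\gamma_\varepsilon$ is a Jordan curve whenever $|\varepsilon|\le\delta$.*

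**Theorem B.** *Let $\Gamma$ be $(\zeta,r_0)$-chordal with $0<\zeta<1/2$, and let $|\varepsilon|\le\delta/2$. Then*
$$\operatorname{diam}\gamma_\varepsilon(x,y)\le\frac{1+4\zeta^2}{1-4\zeta^2}\,|x-y|\qquad\text{for all }x,y\in\gamma_\varepsilon\text{ with }|x-y|\le\delta, \tag{2}$$
*and $\gamma_\varepsilon$ is a $K$-quasicircle with $K$ depending only on $\zeta$ and $D/r_0$. In particular, $\zeta_\Gamma<1/2$ implies LQC.*

**Theorem C.** *A Jordan curve has LCA if and only if it is a chord-arc curve and has LQC.*

### Previous work

Apart from the explicit constants, these are Theorems 1.1–1.3 of Vellis and Wu [12], who also showed that the chordal hypotheses are sharp. Theirs is the only proof I know of, and the later papers [11, 13] quote its results. It uses eight lemmas and two propositions on the geometry of level sets, together with Lennes's converse of the Jordan curve theorem. Theorem B then needs a four-case analysis. Theorem C needs three further cases, a lemma of Brown, and a bi-Lipschitz extension theorem.

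For general compact planar sets, Brown [3], Ferry [6] and Fu [7] describe the level sets outside an exceptional set of levels, and Lamb, Rasmussen and Timperi [8] classify the singularities of boundaries of $\varepsilon$-neighbourhoods. Lower bounds for the slope of a distance function are studied under the name *$\mu$-reach* [4]; see [2] for recent results on $C^1$ submanifolds.

### What is new

The contribution is the proof, together with the explicit estimate (2).

- Lemma 2 shows that near $\Gamma$ the function $d$ increases in some direction, with slope at least $(1-4\zeta^2)/(1+4\zeta^2)$. At $\zeta=1/2$ this bound is zero, but the increase is still strict.
- It follows that each level set is a union of disjoint Jordan curves. A winding number shows that there is only one. No analysis of branch points or accessibility is needed.
- A maximum principle gives (2) in one computation, regardless of how $|x-y|$ compares with $\varepsilon$.
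- Theorem C follows from a length bound valid for arbitrary subsets of a level set.

Several ideas are borrowed. Lemma 1 adapts [12, Proposition 3.1]. Counting level points on small circles appears in [12, Lemma 4.9], and the covering and compactness steps of Section 5 have counterparts in [12, Section 6]. The penalized maximum in Lemma 3 is Ekeland's device [5]. The use of crosscuts is suggested by the theory of John disks [9]. No result of these papers is assumed.

### Classical facts used

Besides elementary analysis and topology, we use three facts.

1. **The Jordan curve theorem**, with its usual complements [10]. Each side of $J$ has boundary $J$. The winding number of $J$ is $0$ on one side and $\pm1$ on the other. An open segment that lies in one side and has its endpoints on $J$ cuts that side into two domains, each bounded by the segment and one of the two arcs of $J$ between the endpoints.
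2. Every component of a compact $1$-manifold without boundary is homeomorphic to a circle.
3. **Ahlfors's criterion** [1]. A Jordan curve $J$ is a $K$-quasicircle if and only if $\operatorname{diam}J(x,y)\le M|x-y|$ for all $x,y\in J$, where each of $K$ and $M$ can be bounded in terms of the other.

## 2. A direction of increase

In Sections 2–4, $\Gamma$ is $(\zeta,r_0)$-chordal with $0<\zeta\le1/2$, and
$$\rho=12\delta=\frac{\min(r_0,D)}{50},\qquad \mu=\frac{1-4\zeta^2}{1+4\zeta^2}.$$
These sections never use which side of $\Gamma$ is bounded, so we may replace $f$ by $-f$ when convenient.

A subarc of $\Gamma$ of diameter less than $D/2$ is the smaller arc between its endpoints, because the diameters of two complementary arcs add up to at least $D$.

**Lemma 1.** *If $p,q\in\Gamma$ and $|p-q|\le3\rho$, then $\operatorname{diam}\Gamma(p,q)\le4|p-q|$.*

*Proof.* We may take $p=0$ and $q=\ell>0$. By (1), the arc $\Gamma(p,q)$ lies in the strip $|\operatorname{Im}z|\le\ell/2$. Let $z$ be a rightmost point of the arc, and suppose $\operatorname{Re}z>2\ell$. Follow the arc from $z$ in both directions until it first meets the vertical line at distance $\ell$ to the left of $z$, at points $p'$ and $q'$. The resulting subarc lies in a square of side $\ell$. Since $\sqrt2\,\ell<D/2$, it is $\Gamma(p',q')$. But $\operatorname{dist}(z,l_{p',q'})=\ell\ge|p'-q'|$, contrary to (1).

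The same argument applies on the left. So $\Gamma(p,q)$ lies in a $3\ell\times\ell$ rectangle. ∎

A *foot* of a point $x$ is a point of $\Gamma$ nearest to $x$. By continuity of $d$, if $x_n\to x$, then every limit point of feet of the $x_n$ is a foot of $x$.

**Lemma 2.** *Let $0<d(x)\le\rho$. Translate and rescale so that $x=0$ and $d(0)=1$. After a rotation, there is $\alpha\in[0,\pi/2]$ such that:*

*(a) all feet of $0$ lie on $\{e^{is}:|s|\le\alpha\}$, the points $e^{\pm i\alpha}$ are feet, and if $\alpha=\pi/2$ then $1$ is also a foot;*

*(b) $d(-t)\ge1+\mu t-o(t)$ as $t\downarrow0$;*

*(c) $d(-t)>1$ for all small $t>0$.*

*Proof.* After rescaling, $\rho\ge1$ and $r_0,D\ge50$. Fix a foot $p_0$ of $0$, and let $A$ be the component of $\Gamma\cap\overline B(p_0,12)$ containing $p_0$. By Lemma 1, $A$ contains $\Gamma\cap\overline B(0,2)$. The set $A$ is an arc of diameter at most $24$. Hence (1) holds whenever $z$ lies between two points $p,q$ on $A$.

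(a) Choose a continuous branch $\theta$ of the argument on $A$. Among the feet of $0$, let $p$ minimize $\theta$ and let $q$ maximize it. Rotate so that $\theta(p)=-\alpha$ and $\theta(q)=\alpha$, where $\alpha\ge0$. If $\alpha=0$, then (a) holds, so assume $\alpha>0$.

The points $p=e^{-i\alpha}$ and $q=e^{i\alpha}$ are then distinct. By (1), the subarc of $A$ between them lies in the strip
$$|\operatorname{Re}z-\cos\alpha|\le2\zeta|\sin\alpha|,$$
which has width at most $2$. This subarc avoids the open unit disc. It contains a point $z_0$ with $\theta(z_0)=0$, so $z_0$ is real and $z_0\ge1$.

If $\alpha\ge\pi$, the subarc also contains two distinct points of $(-\infty,-1]$, at which $\theta=\pi$ and $\theta=-\pi$. The strip is too narrow to contain both of them and $z_0$. So $\alpha<\pi$, and
$$1-\cos\alpha\le z_0-\cos\alpha\le2\zeta\sin\alpha. \tag{3}$$
Thus $\tan(\alpha/2)\le2\zeta$, which gives $\alpha\le\pi/2$ and $\cos\alpha\ge\mu$. If $\alpha=\pi/2$, then (3) forces $z_0=1$. In that case $1$ is a foot, and it lies between $-i$ and $i$ on $A$.

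(b) Let $w_t$ be a foot of $-t$. As $t\downarrow 0$, the limit points of $w_t$ are feet of $0$, so $\operatorname{Re}w_t\ge\cos\alpha-o(1)$. Since $|w_t|\ge1$,
$$d(-t)^2=|w_t+t|^2\ge1+2t\cos\alpha-o(t).$$
This proves (b). It also proves (c) when $\alpha<\pi/2$.

(c) Let $\alpha=\pi/2$ and $0<t<1$. Suppose that some $w\in\Gamma$ has $|w+t|\le1$. Then $w\in A$. Since $|w|\ge1$, we have $-2<\operatorname{Re}w<0$ and $|\operatorname{Im}w|\le1$.

On $A$, the point $1$ lies between $-i$ and $i$, so it lies between $w$ and one of $\pm i$. By reflection we may assume that this one is $-i$. Write $w+i=-a+ib$, where $0<a<2$ and $0\le b\le2$. Then (1) gives
$$\frac{a+b}{\sqrt{a^2+b^2}}=\operatorname{dist}(1,l_{-i,w})\le\frac12\sqrt{a^2+b^2}.$$
That is, $2a+2b\le a^2+b^2$. This is impossible, because $a^2<2a$ and $b^2\le2b$. ∎

Call a point *deep* if $d>\rho$ there. Lemma 2 has the following consequence:
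$$\text{for }\varepsilon\ge0,\text{ every component }G\text{ of }\{d>\varepsilon\}\text{ contains a deep point.} \tag{4}$$
This is clear if $G$ is unbounded. If $G$ is bounded, then $d=\varepsilon$ on $\partial G$, so $d$ has a local maximum in $G$. By (c), that point is deep.

Taking $\varepsilon=0$ shows that both sides of $\Gamma$ contain deep points. In particular, $\gamma_\varepsilon\ne\emptyset$ for $|\varepsilon|\le\rho$.

## 3. Proof of Theorem A

We may assume $0<\varepsilon\le\delta$.

**Step 1: $\gamma_\varepsilon$ is a $1$-manifold.** Fix $x\in\gamma_\varepsilon$, normalize as in Lemma 2, and put $\beta=\alpha+\pi/4<\pi$. There is $t_0\in(0,1)$ such that for $0<t\le t_0$:

- (i) $d(-t)>1$;
- (ii) every foot of a point of modulus $t$ has argument in $(-\beta,\beta)$;
- (iii) $d(te^{is})<1$ whenever $|s|\le\beta$.

Here (i) is Lemma 2(c), and (ii) follows from Lemma 2(a) by taking limits of feet. For (iii), Lemma 2(a) shows that each $e^{is}$ with $|s|\le\beta$ makes an acute angle with some foot $p$ of $0$. By compactness, $p$ can be chosen so that the cosine of this angle is at least a constant $c>0$ independent of $s$. Then $|te^{is}-p|^2\le1-2ct+t^2<1$ for $0<t<2c$.

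By (i) and (iii), the half-circle $\{te^{is}:0<s<\pi\}$ contains a point with $d=1$. Suppose it contains two, with arguments $s<s'$. By (iii), $s>\beta$. Let $w$ be a foot of $te^{is'}$, and let $\psi\in(-\beta,\beta)$ be its argument.

The disc $\overline B(w,1)$ meets the circle $|z|=t$ in an arc, which omits $-t$ by (i). This arc contains $te^{is'}$, and it contains $te^{i\psi}$, the point of the circle nearest to $w$. Since $\psi<s<s'$, the point $te^{is}$ is interior to the arc. Hence $|te^{is}-w|<1$, a contradiction.

So the upper half-circle contains exactly one point with $d=1$. The same holds for the lower half-circle, and $d(\pm t)\ne1$. Therefore
$$z\longmapsto|z|\operatorname{sgn}(\operatorname{Im}z)$$
is a continuous bijection from the compact set $\{|z|\le t_0,\ d(z)=1\}$ onto $[-t_0,t_0]$. It is thus a homeomorphism, and it sends $x$ to $0$. The disc $|z|\le t_0$ misses $\Gamma$, so this compact set is a neighbourhood of $x$ in the level set.

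Hence $\gamma_\varepsilon$ is a nonempty compact $1$-manifold without boundary, and its components are Jordan curves.

**Step 2: there is only one component.** Let $U=\{f>0\}$, and let $J$ be a component of $\gamma_\varepsilon$. The set $\{d<\varepsilon\}$ is the union of the open discs of radius $\varepsilon$ centred on $\Gamma$. It is connected, it misses $J$, and its closure is $\{d\le\varepsilon\}$. So $d>\varepsilon$ throughout one side $G$ of $J$. As $\partial G=J$, the domain $G$ is a component of $\{d>\varepsilon\}$, and $G\subset U$.

Suppose that $\gamma_\varepsilon$ has another component. It gives a different component $G'\subset U$ of $\{d>\varepsilon\}$. By (4), there are deep points $a\in G$ and $b\in G'$. They lie on different sides of $J$, so the winding numbers of $J$ about $a$ and $b$ differ.

Cut $J$ at points $x_0,x_1,\dots,x_n=x_0$ into consecutive arcs $J_k$, from $x_k$ to $x_{k+1}$, of diameter at most $\varepsilon$. Choose feet $p_k$ of $x_k$, with $p_n=p_0$. Then $|p_k-p_{k+1}|\le3\varepsilon$. By Lemma 1, both $J_k$ and $\Gamma(p_k,p_{k+1})$ lie in the disc $\overline B(p_k,12\varepsilon)$. This disc contains no deep point, since $12\varepsilon\le\rho$.

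Consequently, the straight-line homotopy from $J$ to the loop formed by the arcs $\Gamma(p_k,p_{k+1})$ avoids $a$ and $b$. That loop lies in $\Gamma$, so its winding number is constant on the connected set $U$. Thus $J$ has the same winding number about $a$ and $b$, a contradiction. ∎

## 4. Proof of Theorem B

Now $\zeta<1/2$, so $0<\mu<1$.

**Lemma 3 (maximum principle).** *Let $V$ be an open subset of the plane on which $d\le\rho$, and let $a\in V$. Then some $z\in\partial V$ satisfies*
$$f(z)\ge f(a)+\mu|z-a|.$$

*Proof.* The sets $\overline V$ and $\partial V$ are compact. Suppose first that $f(a)>0$. For $0<\lambda<\mu$, let $z$ maximize $f(z)-\lambda|z-a|$ over $\overline V$. Then
$$f(z)\ge f(a)+\lambda|z-a|>0.$$
By Lemma 2(b), $f$ increases from $z$ in some direction with slope at least $\mu>\lambda$. So $z$ cannot lie in $V$, and $z\in\partial V$. Now let $\lambda\uparrow\mu$ and take a limit point of these points $z$.

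The case $f(a)=0$ follows by approximating $a$ with points at which $f>0$.

If $f(a)<0$, let $p$ be a foot of $a$. On $[a,p]$ we have $f(z)=f(a)+|z-a|$, so we are done if this segment meets $\partial V$. Otherwise $p\in V$, and the previous case gives $z\in\partial V$ with $f(z)\ge\mu|z-p|$. Then
$$f(z)-f(a)\ge\mu|z-p|+|p-a|\ge\mu|z-a|. \qquad∎$$

*Proof of Theorem B.* For $|t|\le\delta$, the nonempty open sets $\{f>t\}$ and $\{f<t\}$ partition the complement of $\gamma_t$. By Theorem A, they are the two sides of a Jordan curve. In particular, $\{f>\delta\}$ and $\{f<-\delta\}$ are connected.

For a segment $[u,v]$, put
$$B_{u,v}=\overline B\Big(\frac{u+v}2,\ \frac{|u-v|}{2\mu}\Big).$$
Since $\mu\le1$, the inclusion $[u,v]\subset[x,y]$ implies $[u,v]\subset B_{u,v}\subset B_{x,y}$.

Let $|\varepsilon|\le\delta/2$, and let $x,y\in\gamma_\varepsilon$ with $0<|x-y|\le\delta$. Then $|f|\le\delta$ on $[x,y]$.

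**Claim.** *If $(u,v)$ is a component of $[x,y]\setminus\gamma_\varepsilon$, then an arc of $\gamma_\varepsilon$ from $u$ to $v$ lies in $B_{u,v}$.*

Changing the signs of $f$ and $\varepsilon$ if necessary, assume that $f>\varepsilon$ on $(u,v)$. This segment cuts $\{f>\varepsilon\}$ into two domains. The connected set $\{f>\delta\}$ misses the segment, so it lies in one of them. Let $V$ be the other. Then $d\le\delta$ on $V$, and $\partial V=[u,v]\cup\sigma$, where $\sigma$ is an arc of $\gamma_\varepsilon$ from $u$ to $v$.

For $a\in V$, Lemma 3 gives $z\in\partial V$ with $f(z)-\varepsilon>\mu|z-a|$. In particular $z\notin\sigma$, so $z\in[u,v]$. Put $m=(u+v)/2$. Since $f$ is $1$-Lipschitz and $f(u)=f(v)=\varepsilon$,
$$\mu|z-a|<f(z)-\varepsilon\le\min(|z-u|,|z-v|)=\tfrac12|u-v|-|z-m|.$$
Hence $\mu|a-m|\le\mu|a-z|+|z-m|\le\frac12|u-v|$. Thus $V\subset B_{u,v}$, and so $\sigma\subset B_{u,v}$. This proves the claim.

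Replace each component $(u,v)$ of $[x,y]\setminus\gamma_\varepsilon$ by the arc given by the claim. This moves points of $(u,v)$ by at most $|u-v|/\mu$. If there are infinitely many components, their lengths tend to zero, so the successive replacements converge uniformly. We obtain a path from $x$ to $y$ in $\gamma_\varepsilon\cap B_{x,y}$. Its image contains one of the two arcs of $\gamma_\varepsilon$ between $x$ and $y$. Since $\operatorname{diam}B_{x,y}=|x-y|/\mu$, this proves (2).

If $|x-y|>\delta$, then $\operatorname{diam}\gamma_\varepsilon\le D+\delta\le(1+D/\delta)|x-y|$. So Ahlfors's criterion holds with
$$M=\max(1/\mu,\ 1+D/\delta),$$
which depends only on $\zeta$ and $D/r_0$. ∎

## 5. Proof of Theorem C

This section is independent of Sections 2–4 and assumes no chordal condition. Let $\mathcal H^1$ denote one-dimensional Hausdorff outer measure, which equals length on simple arcs.

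**Lemma 4.** *Let $\Gamma$ be $C$-chord-arc and let $\varepsilon>0$. Every nonempty set $E\subset\{d=\varepsilon\}$ satisfies $\mathcal H^1(E)\le c_0C\operatorname{diam}E$, where $c_0$ is an absolute constant.*

*Proof.* Put $R=\operatorname{diam}E$. Suppose first that $R\le\varepsilon$. For each $x\in E$ choose a foot $x+\varepsilon u_x$, where $|u_x|=1$. For $y\in E$, squaring $|y-x-\varepsilon u_x|\ge\varepsilon$ gives
$$\langle y-x,u_x\rangle\le\frac{|y-x|^2}{2\varepsilon}\le\frac12|y-x|. \tag{5}$$
Since $\pi/13<1/4$, we can split $E$ into $13$ parts, on each of which $u_x$ stays within $1/4$ of a fixed unit vector $e$. For $x,y$ in one part, (5) and the same inequality with $x,y$ interchanged give
$$|\langle y-x,e\rangle|\le\tfrac34|y-x|.$$
So the projections of $x$ and $y$ onto $e^\perp$ are at least $|y-x|/2$ apart. Each part is therefore a $2$-Lipschitz image of a subset of an interval of length $R$. Hence $\mathcal H^1(E)\le26R$.

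Now suppose $R>\varepsilon$. Fix a foot $p_0$ of a point of $E$. Every foot of a point of $E$ is within distance $3R$ of $p_0$, hence within arclength $3CR$ of $p_0$. Mark points at arclength steps $\varepsilon$ in both directions from $p_0$, up to arclength $3CR$. There are at most $7CR/\varepsilon$ marked points, and the closed discs of radius $2\varepsilon$ about them cover $E$. Each disc is covered by $36$ squares of side $2\varepsilon/3$, and these have diameter less than $\varepsilon$. By the first case,
$$\mathcal H^1(E)\le\frac{7CR}{\varepsilon}\cdot36\cdot26\,\varepsilon. \qquad∎$$

*Proof of Theorem C.* Suppose that $\Gamma$ is $C$-chord-arc and has LQC. For small $|\varepsilon|>0$, the Jordan curves $\gamma_\varepsilon$ satisfy Ahlfors's criterion with a common constant $M$. By Lemma 4 they are rectifiable, and
$$\operatorname{length}\gamma_\varepsilon(x,y)\le c_0C\operatorname{diam}\gamma_\varepsilon(x,y)\le c_0CM|x-y|.$$
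This is LCA.

Conversely, suppose that $\gamma_\varepsilon$ is $C$-chord-arc for all small $|\varepsilon|>0$. The diameter of an arc is at most its length, so LQC holds. It remains to show that $\Gamma$ is chord-arc.

For large $n$, let $L_n$ be the length of $\gamma_{-1/n}$, and let $g_n:\mathbb R/\mathbb Z\to\gamma_{-1/n}$ be a constant-speed parametrization. This curve has diameter $D+2/n$, as one sees by extending a longest chord of $\Gamma$ by $1/n$ at each end. Hence $D\le L_n\le2C(D+2/n)$. Writing $|s-t|$ for the distance in $\mathbb R/\mathbb Z$, we have
$$\frac{L_n}{C}|s-t|\le|g_n(s)-g_n(t)|\le L_n|s-t|.$$
By the Arzelà–Ascoli theorem, along a subsequence $L_n\to L>0$ and $g_n\to g$ uniformly. The limit $g$ maps into $\Gamma$ and satisfies the same inequalities with $L$ in place of $L_n$. It is therefore injective. It is also onto, because a circle does not embed in a proper subset of a Jordan curve. So $\Gamma$ is rectifiable, and any two of its points $g(s),g(t)$ are joined by a subarc of length at most $L|s-t|\le C|g(s)-g(t)|$. Thus $\Gamma$ is $C$-chord-arc. ∎

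## References

1. L. V. Ahlfors, *Quasiconformal reflections*, Acta Math. 109 (1963), 291–301.
2. V. Borrelli, J.-B. Follet and B. Thibert, *Submanifolds of class $C^{1,\alpha}$ and sets with positive $\mu$-reach*, arXiv:2602.12999.
3. M. Brown, *Sets of constant distance from a planar set*, Michigan Math. J. 19 (1972), 321–323.
4. F. Chazal, D. Cohen-Steiner and A. Lieutier, *A sampling theory for compact sets in Euclidean space*, Discrete Comput. Geom. 41 (2009), 461–479.
5. I. Ekeland, *On the variational principle*, J. Math. Anal. Appl. 47 (1974), 324–353.
6. S. Ferry, *When $\varepsilon$-boundaries are manifolds*, Fund. Math. 90 (1976), 199–210.
7. J. H. G. Fu, *Tubular neighborhoods in Euclidean spaces*, Duke Math. J. 52 (1985), 1025–1046.
8. J. S. W. Lamb, M. Rasmussen and K. G. Timperi, *On boundaries of $\varepsilon$-neighbourhoods of planar sets: singularities, global structure, and curvature*, arXiv:2012.13515.
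9. R. Näkki and J. Väisälä, *John disks*, Exposition. Math. 9 (1991), 3–43.
10. M. H. A. Newman, *Elements of the Topology of Plane Sets of Points*, Cambridge University Press, 1961.
11. V. Vellis, *Weak chord-arc curves and double-dome quasisymmetric spheres*, arXiv:1412.5110.
12. V. Vellis and J.-M. Wu, *Sets of constant distance from a Jordan curve*, Ann. Acad. Sci. Fenn. Math. 39 (2014), 211–230; arXiv:1311.2104.
13. V. Vellis and J.-M. Wu, *Quasisymmetric spheres over Jordan domains*, arXiv:1407.5029.
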